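# A short proof that Hilsum–Skandalis maps are stably Frobenius adjunctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ and $G$ be stably Frobenius groupoids in a category with finite limits. Townsend proved that Hilsum–Skandalis maps from $H$ to $G$ form a category equivalent to that of stably Frobenius adjunctions, over the base, between $H$-objects and $G$-objects. We give a short, self-contained proof, based on applying the right adjoint to the shear isomorphism $(g,x)\mapsto(g,gx)$. The proof needs no hypothesis on $G$. It also shows that Frobenius reciprocity for such an adjunction is automatically stable.

## 1. The theorem

### Definitions

Throughout, $\mathcal C$ is a category with finite limits, and $G,H$ are groupoids in $\mathcal C$ with source $s$ and target $t$. Elements are generalised elements, and identity arrows are written $1$.

**Actions.** A *$G$-object* is an object $X$ with an anchor $X\to G_0$, $x\mapsto|x|$, and a unital, associative action $gx$, defined when $sg=|x|$, with $|gx|=tg$. Fibre products over $G_0$ are taken along anchors, and along $s$ for a factor $G_1$. The $G$-objects and equivariant maps (*$G$-maps*) form a category $\mathcal C^G$. Its finite limits are computed in $\mathcal C/G_0$, so its product is $\times_{G_0}$ and its terminal object is $G_0$.

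For $A\in\mathcal C$, let $\Delta_GA=G_0\times A$, with $g(sg,a)=(tg,a)$. A $G$-map $X\to\Delta_GA$ is the same as an *invariant* map $f:X\to A$, that is, one with $f(gx)=f(x)$. Thus $\Delta_G$ has a left adjoint $\Sigma_G$ exactly when every $X$ has a universal invariant map $X\to X/G$, and then $\Sigma_GX=X/G$.

**Frobenius conditions.** Let $L\dashv R$ be an adjunction between categories with finite limits. Given $f:Y\to RX$, with transpose $k:LY\to X$, and $\varphi:X'\to X$, there is a canonical map
$$L(Y\times_{RX}RX')\longrightarrow LY\times_XX'. \tag{1}$$
Its components are $L(\mathrm{pr}_1)$ and the transpose of $\mathrm{pr}_2$. The adjunction is *stably Frobenius* if (1) is always invertible, and *Frobenius* if (1) is invertible whenever $X$ is terminal. The groupoid $H$ is *stably Frobenius* if $\Sigma_H\dashv\Delta_H$ exists and is stably Frobenius.

**Adjunctions over $\mathcal C$.** Let $L:\mathcal C^H\to\mathcal C^G$ have right adjoint $R$. In [1], the adjunction is *over $\mathcal C$* when it is equipped with an isomorphism $\tau:\Sigma_GL\to\Sigma_H$. A morphism of such adjunctions is a natural transformation $\alpha:L\to L'$ with $\tau'\circ\Sigma_G\alpha=\tau$.

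Transformations of left adjoints correspond bijectively to their conjugates, which are transformations of right adjoints in the opposite direction, and this correspondence respects composition [3, IV.7–8]. So $\tau$ amounts to an isomorphism
$$\sigma:\Delta_H\to R\Delta_G,$$
and $\alpha$ amounts to a transformation $\bar\alpha:R'\to R$ with $\bar\alpha\Delta_G\circ\sigma'=\sigma$. We use this form of the definition, which makes sense even when $\Sigma_G$ does not exist.

**Hilsum–Skandalis maps.** An $H\times G$-object is an object $P$ with anchors $p:P\to H_0$ and $q:P\to G_0$ and commuting actions of $H$ and $G$, each anchor being invariant under the other groupoid. It is a *Hilsum–Skandalis map* from $H$ to $G$ if:

- **(H1)** $(g,u)\mapsto(u,gu)$ is an isomorphism $G_1\times_{G_0}P\to P\times_{H_0}P$;
- **(H2)** $p$ is an effective descent morphism, that is, $p^*:\mathcal C/H_0\to\mathcal C/P$ is monadic.

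These objects form a full subcategory $\mathrm{HS}(H,G)$ of $\mathcal C^{H\times G}$.

### Statement

Let $U$ be the $G$-object $G_1$, with anchor $t$ and action by left multiplication.

**Theorem.** *Let $H$ be stably Frobenius and let $G$ be arbitrary.*

1. *The category of stably Frobenius adjunctions $L\dashv R:\mathcal C^H\rightleftarrows\mathcal C^G$ over $\mathcal C$ is equivalent to $\mathrm{HS}(H,G)$. An adjunction corresponds to $P=RU$, and $P$ corresponds to*
$$LY=(P\times_{H_0}Y)/H,\qquad RX=(P\times_{G_0}X)/G.$$
2. *Every Frobenius adjunction $\mathcal C^H\rightleftarrows\mathcal C^G$ over $\mathcal C$ is stably Frobenius.*

### Previous work

Part 1, with both groupoids stably Frobenius, is Townsend's main theorem [1, Theorems 11.1 and 11.3]. He had earlier treated the case where $H$ has only identity arrows [2]. He also proved part 2 when $H$ is the terminal groupoid and $G$ is a group for which $\Sigma_G\dashv\Delta_G$ is Frobenius [2, Proposition 3.1].

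To my knowledge, the proof in [1] is the only previous proof of his theorem. It uses Beck's monadicity theorem and fifteen auxiliary results, on sliced adjunctions, connected components adjunctions, internal functors and essential equivalences.

### What is new

The main contribution is the proof. Townsend also takes $RU$ as the underlying $H$-object, but he obtains the $G$-action from $L$ and must then reconcile the two. We obtain both actions from $R$, through one natural pairing $RU\times_{G_0}X\to RX$. This pairing and the formula (3) below replace the longer steps of [1].

| Step | In [1] | Here |
|---|---|---|
| Commuting actions and (H1) | Comparison of $L$ with $R$ (Proposition 8.3) | The pairing at $X=U$ |
| Effective descent | Slicing and Beck's theorem (Lemmas 3.1, 6.1, 7.4) | One hom-set calculation and one equaliser |
| Morphisms | Calculations with conjugates and free resolutions (Lemma 4.3, Theorem 11.3) | Formula (3) |

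We also construct the adjunction directly from the definition of effective descent. This avoids induction along internal functors and the theory of essential equivalences [1, §§9–10]. Removing the hypothesis on $G$, and part 2 in this generality, take no extra work.

Several ideas are classical. Recovering a torsor by evaluating a functor on the regular action is familiar from classifying toposes [4, VIII.2] and from Nori's work [5]. The shear isomorphism and the quotients defining $L$ and $R$ already occur in [1, 2]; see [6] for the general calculus of bibundles. The lemmas of Section 2 are standard, Lemma 2 being a case of the identification of algebras with descent data [7]. We prove all three, and use no result of [1] or [2].

## 2. Three elementary lemmas

Let $Z$ be a $G$-object. Call an invariant map $\pi:Z\to Q$ a *stable $G$-quotient* if, for every $T\to Q$, the projection $Z\times_QT\to T$ is a universal invariant map, where $G$ acts on $Z$ only. Stable quotients are epimorphisms, and their pullbacks are stable quotients.

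If $H$ is stably Frobenius, then $Z\to Q=Z/H$ is a stable $H$-quotient for every $H$-object $Z$. Indeed, $Z\times_{\Delta_HQ}\Delta_HT=Z\times_QT$, so this is an instance of (1) for $\Sigma_H\dashv\Delta_H$.

**Lemma 1.** *Let $Z$ be an $H\times G$-object and $\pi:Z\to Q$ a stable $G$-quotient. There is a unique $H$-object structure on $Q$ making $\pi$ an $H$-map. Composition with $\pi$ is a bijection from $H$-maps $Q\to Y$ to $G$-invariant $H$-maps $Z\to Y$. The same holds with $G$ and $H$ exchanged.*

*Proof.* The anchor $Z\to H_0$ is $G$-invariant, so it factors through $\pi$. The $G$-invariant map $(h,z)\mapsto\pi(hz)$ factors through $H_1\times_{H_0}Z\to H_1\times_{H_0}Q$, which is a pullback of $\pi$. This defines the action. Uniqueness, the action axioms, and the equivariance of a map out of $Q$ can all be checked after composing with pullbacks of $\pi$, since these are epimorphisms. ∎

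**Lemma 2.** *An $H\times G$-object $P$ satisfying (H1) satisfies (H2) if and only if:*

- *(a) $p$ is a stable $G$-quotient; and*
- *(b) every object of $\mathcal C^G/P$ is isomorphic to $P\times_{H_0}T\to P$ for some $T\in\mathcal C/H_0$.*

*Proof.* An algebra for the monad of $p^*$ is a map $f:Z\to P$ together with a map $\xi:P\times_{H_0}Z\to Z$ such that
$$f\xi(u,z)=u,\qquad \xi(fz,z)=z,\qquad \xi(u,\xi(u',z))=\xi(u,z).$$
Pulling (H1) back along $f$ shows that $(g,z)\mapsto(gf(z),z)$ is an isomorphism $G_1\times_{G_0}Z\to P\times_{H_0}Z$. So $\xi$ amounts to an operation $gz=\xi(gf(z),z)$, and the three equations become
$$f(gz)=gf(z),\qquad 1z=z,\qquad g'(gz)=(g'g)z.$$
Algebra morphisms become $G$-maps over $P$. Hence (H2) says that the comparison functor
$$\mathcal C/H_0\to\mathcal C^G/P,\qquad T\mapsto P\times_{H_0}T,$$
is an equivalence. Condition (b) says that it is essentially surjective.

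A $G$-map $P\times_{H_0}T\to P\times_{H_0}T'$ over $P$ is the same as an invariant map $P\times_{H_0}T\to T'$ over $H_0$. So the functor is fully faithful exactly when every such map factors uniquely through $T$, over $H_0$. This follows from (a), and it implies (a) on taking $T'=H_0\times A$. ∎

**Lemma 3.** *Every morphism $\theta:P\to P'$ in $\mathrm{HS}(H,G)$ is invertible.*

*Proof.* Precompose $p^*\theta:P\times_{H_0}P\to P\times_{H_0}P'$ with the isomorphism (H1) for $P$. The result is $(g,u)\mapsto(u,g\,\theta u)$, the pullback along $\theta$ of the isomorphism (H1) for $P'$. So $p^*\theta$ is invertible, and the monadic functor $p^*$ reflects isomorphisms. ∎

For an $H\times G$-object $P$, a $G$-object $X$ and an $H$-object $Y$, we regard $P\times_{G_0}X$ and $P\times_{H_0}Y$ as $H\times G$-objects. Each groupoid acts on every factor on which it has an action.

## 3. From an adjunction to a Hilsum–Skandalis map

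Let $L\dashv R$, with $\sigma$, be a Frobenius adjunction over $\mathcal C$. Put $P=RU$, with anchor $p:P\to H_0$. The $G$-map $\delta=(t,s):U\to\Delta_GG_0$ determines an $H$-invariant map $q:P\to G_0$ by
$$R\delta(u)=\sigma(pu,qu).$$

### The pairing

For a $G$-object $X$, let $FX=G_1\times_{G_0}X$, with anchor $(g,x)\mapsto tg$ and action $g'(g,x)=(g'g,x)$. There are three $G$-maps out of $FX$:
$$\lambda(g,x)=g\in U,\qquad \rho(g,x)=(tg,x)\in\Delta_GX,\qquad m(g,x)=gx\in X.$$
Here $\Delta_G$ is applied to the underlying object of $X$. These maps present $FX$ as a limit in $\mathcal C^G$ in two ways.

- Via $(\lambda,\rho)$, it is the pullback of $\delta$ and the map $\Delta_GX\to\Delta_GG_0$ induced by the anchor.
- Via $(\lambda,m)$, it is the product of $U$ and $X$, since the shear $(g,x)\mapsto(g,gx)$ has inverse $(g,x)\mapsto(g,g^{-1}x)$.

The functor $R$ preserves both limits. The first, together with $\sigma$, gives an isomorphism of $H$-objects $P\times_{G_0}X\to RFX$. We write it $(u,x)\mapsto\langle u,x\rangle$. It is characterised by
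$$R\lambda\langle u,x\rangle=u,\qquad R\rho\langle u,x\rangle=\sigma(pu,x).$$
Define an $H$-map, the *pairing*, by
$$P\times_{G_0}X\to RX,\qquad u\cdot x=Rm\langle u,x\rangle.$$

**Lemma 4.** *The pairing has the following properties.*

- *(A) The map $(u,x)\mapsto(u,u\cdot x)$ is an isomorphism $P\times_{G_0}X\to P\times_{H_0}RX$.*
- *(B) $R\varphi(u\cdot x)=u\cdot\varphi(x)$ for every $G$-map $\varphi$.*
- *(C) $u\cdot(qu,a)=\sigma(pu,a)$ in $R\Delta_GA$.*
- *(D) $u\cdot1=u$ in $RU=P$.*
- *(E) $q(u\cdot g)=sg$ and $(u\cdot g)\cdot x=u\cdot(gx)$, where $g\in U$, $tg=qu$ and $sg=|x|$.*

*Proof.* (A) The map $(R\lambda,Rm)$ is invertible because $R$ preserves products.

(B) Both $m$ and $\langle-,-\rangle$ are natural in $X$.

(C) For $X=\Delta_GA$ we have $m=\Delta_G(\mathrm{pr}_2)\circ\rho$. Apply $R$ and use naturality of $\sigma$.

(D) Let $e:G_0\to G_1$ be the unit map. The $G$-map $j:U\to FU$, $g\mapsto(g,1)$, satisfies $\lambda j=\mathrm{id}$ and $\rho j=\Delta_G(e)\circ\delta$. So $Rj(u)=\langle u,1\rangle$. Now use $mj=\mathrm{id}$.

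(E) By (B) and (C), $R\delta(u\cdot g)=u\cdot(tg,sg)=\sigma(pu,sg)$, so $q(u\cdot g)=sg$. By the same two rules, $R\lambda$ and $R\rho$ send $u\cdot(g,x)\in RFX$ to $u\cdot g$ and $\sigma(pu,x)$. Hence $u\cdot(g,x)=\langle u\cdot g,x\rangle$. Apply $Rm$ and use (B). ∎

**Proposition 5.** *With the action $gu=u\cdot g^{-1}$, the object $P$ is a Hilsum–Skandalis map.*

*Proof.* By (D) and (E), this is a $G$-action with anchor $q$. Since the pairing is an $H$-map, the action preserves $p$ and commutes with that of $H$. Property (A) for $X=U$ gives (H1). By (E), the pairing is $G$-invariant:
$$(gu)\cdot(gx)=u\cdot x. \tag{2}$$
It remains to check the two conditions of Lemma 2.

*Condition (a).* Given $T\to H_0$, let $Y=H_1\times_{H_0}T$, with $H$ acting by left multiplication. For any $H$-object $W$, maps $\psi:T\times_{H_0}W\to A$ correspond bijectively to invariant maps $Y\times_{H_0}W\to A$, by the formula $((h,v),w)\mapsto\psi(v,h^{-1}w)$. Using $\sigma$, and then the adjunction and the Frobenius condition, we get bijections natural in $X$:
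$$\mathcal C(T\times_{H_0}RX,\,A)\;\cong\;\mathcal C^H(Y\times_{H_0}RX,\,R\Delta_GA)\;\cong\;\mathcal C^G(LY\times_{G_0}X,\,\Delta_GA).$$

The last functor of $X$ takes the diagram $U\times_{G_0}U\rightrightarrows U\to G_0$ to an equaliser. Indeed, the projection $LY\times_{G_0}U\to LY$ has the section $z\mapsto(z,1)$ in $\mathcal C$. So it is the coequaliser of its kernel pair, and a map out of $LY$ is invariant whenever its composite with this projection is.

The first functor therefore also takes this diagram to an equaliser, for every $A$. Since $R$ preserves finite products, this says that
$$T\times_{H_0}P\times_{H_0}P\rightrightarrows T\times_{H_0}P\to T$$
is a coequaliser. By (H1), $T\times_{H_0}P\to T$ is then a universal invariant map.

*Condition (b).* Let $f:Z\to P$ be a $G$-map. We may apply $R$ to it, because $P$ is now also a $G$-object. The map $P\to RP$, $u\mapsto u\cdot u$, is invariant by (2). By (a), it equals $d\circ p$ for some $d:H_0\to RP$. Form the equaliser
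$$T=\{w\in RZ: Rf(w)=d(|w|)\},$$
which lies over $H_0$ by the anchor of $RZ$. Then
$$P\times_{H_0}T=\{(u,w)\in P\times_{H_0}RZ: Rf(w)=u\cdot u\}.$$
By (A), we can write $w=u\cdot z$ for a unique $z$. By (B), the condition becomes $u\cdot f(z)=u\cdot u$, which by (A) means $f(z)=u$. Thus $z\mapsto(f(z),\,f(z)\cdot z)$ is an isomorphism $Z\to P\times_{H_0}T$ over $P$. It is a $G$-map by (2). ∎

## 4. Morphisms

Take two Frobenius adjunctions over $\mathcal C$, with right adjoints $(R,\sigma)$ and $(R',\sigma')$. Put $P=RU$ and $P'=R'U$.

**Proposition 6.** *The assignment $\beta\mapsto\beta_U$ is a bijection from natural transformations $\beta:R\to R'$ with $\beta\Delta_G\circ\sigma=\sigma'$ to morphisms $P\to P'$ in $\mathrm{HS}(H,G)$.*

*Proof.* Given $\beta$, let $\theta$ be the $H$-map $\beta_U$. Naturality at $\delta$ gives $q'\theta=q$. Naturality at $\lambda$ and $\rho$ gives $\beta_{FX}\langle u,x\rangle=\langle\theta u,x\rangle$. Naturality at $m$ then gives
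$$\beta_X(u\cdot x)=(\theta u)\cdot x. \tag{3}$$
Taking $X=U$ shows that $\theta$ is also a $G$-map.

Conversely, let $\theta:P\to P'$ be any morphism. By (A) and (2), the pairing $P\times_{G_0}X\to RX$ is, up to a $G$-isomorphism, a pullback of $p$. So it is a stable $G$-quotient. The right side of (3) is a $G$-invariant $H$-map in $(u,x)$. By Lemma 1, exactly one family of $H$-maps $\beta_X$ satisfies (3).

Since the pairing is an epimorphism, this family is natural by (B) and satisfies $\beta\Delta_G\circ\sigma=\sigma'$ by (C). Finally, $\beta_U=\theta$ by (D). ∎

## 5. From a Hilsum–Skandalis map to an adjunction

This is the only step that uses the hypothesis on $H$.

**Proposition 7.** *Let $H$ be stably Frobenius. Every $P\in\mathrm{HS}(H,G)$ is isomorphic to $RU$ for some stably Frobenius adjunction $L\dashv R$ over $\mathcal C$.*

*Proof.* **The functors.** Put $LY=(P\times_{H_0}Y)/H$, and write $[u,y]$ for the image of $(u,y)$. This quotient is stable, so Lemma 1 makes $L$ a functor $\mathcal C^H\to\mathcal C^G$.

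Apply Lemma 2(b) to $P\times_{G_0}X\to P$. It gives an object $RX$ over $H_0$ and a $G$-isomorphism over $P$, which we write
$$P\times_{G_0}X\xrightarrow{\ \cong\ }P\times_{H_0}RX,\qquad (u,x)\mapsto(u,u\otimes x). \tag{4}$$
Thus $\otimes$ is a pullback of $p$, and hence a stable $G$-quotient. By Lemma 1, $R$ becomes a functor $\mathcal C^G\to\mathcal C^H$, with
$$h(u\otimes x)=hu\otimes x,\qquad R\varphi(u\otimes x)=u\otimes\varphi(x). \tag{5}$$
So (4) is an isomorphism of $H\times G$-objects over $P$, natural in $X$.

**The adjunction.** Consider $H\times G$-maps over $P$ from $P\times_{H_0}Y$ to each side of (4).

- Maps to the left side are $H$-invariant $G$-maps $P\times_{H_0}Y\to X$. By Lemma 1, these are $G$-maps $k:LY\to X$.
- Maps to the right side are $G$-invariant $H$-maps $P\times_{H_0}Y\to RX$. By Lemma 1 for the stable $G$-quotient $P\times_{H_0}Y\to Y$, these are $H$-maps $f:Y\to RX$.

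These bijections are natural in $X$ and $Y$. Hence $L\dashv R$, and transposes are related by
$$f(y)=u\otimes k[u,y]\qquad\text{for }(u,y)\in P\times_{H_0}Y. \tag{6}$$

**It is stably Frobenius.** Take transposes $f,k$ and a $G$-map $\varphi:X'\to X$. Put $Y'=Y\times_{RX}RX'$. By (4) and (5), an element of $P\times_{H_0}Y'$ is uniquely of the form $(u,y,u\otimes x')$, subject to $f(y)=u\otimes\varphi(x')$. By (6) and (4), this condition is equivalent to $k[u,y]=\varphi(x')$. So
$$P\times_{H_0}Y'\to LY\times_XX',\qquad (u,y,u\otimes x')\mapsto([u,y],x'),$$
is, up to an $H$-isomorphism, a pullback of the stable $H$-quotient $P\times_{H_0}Y\to LY$. It therefore induces an isomorphism $LY'\to LY\times_XX'$. The first component is $L(\mathrm{pr}_1)$, and by (6) and (4) the second is the transpose of $\mathrm{pr}_2$. So this isomorphism is (1).

**It is over $\mathcal C$.** The object $P\times_{G_0}\Delta_GA=P\times A$ has two stable $G$-quotients, $p\times\mathrm{id}_A$ and $\otimes$, and both are $H$-maps. Lemma 1 gives a natural isomorphism
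$$\sigma:\Delta_HA\to R\Delta_GA,\qquad \sigma(pu,a)=u\otimes(qu,a). \tag{7}$$

**It recovers $P$.** Give $RU$ the structure from Section 3, and write $\tilde q$ for its anchor to $G_0$. As in the proof of (E), equations (5) and (7) give
$$R\delta(u\otimes g)=\sigma(pu,sg),\qquad u\otimes(g,x)=\langle u\otimes g,x\rangle.$$
Hence $\tilde q(u\otimes g)=sg$ and $(u\otimes g)\cdot x=u\otimes gx$. The $H$-map $\theta:P\to RU$, $\theta u=u\otimes1$, therefore satisfies $\tilde q\theta=q$ and
$$g\,\theta u=(u\otimes1)\cdot g^{-1}=u\otimes g^{-1}=gu\otimes1=\theta(gu).$$
So $\theta$ is a morphism of Hilsum–Skandalis maps. It is invertible by Lemma 3. ∎

## 6. Proof of the theorem

Define a functor from Frobenius adjunctions over $\mathcal C$ to $\mathrm{HS}(H,G)$ by
$$(L\dashv R)\mapsto RU,\qquad \alpha\mapsto(\bar\alpha_U)^{-1}.$$
It is well defined and fully faithful by Propositions 5 and 6 and Lemma 3. By Proposition 7, its restriction to stably Frobenius adjunctions is essentially surjective. This proves part 1.

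It follows that every Frobenius adjunction over $\mathcal C$ has the same image, up to isomorphism, as a stably Frobenius one. By full faithfulness the two adjunctions are isomorphic, so both are stably Frobenius. This proves part 2. ∎

**Remark 1 (the hypothesis on $H$ is necessary).** Let $G$ be the terminal groupoid. Then $H_0$ is always a Hilsum–Skandalis map from $H$ to $G$. An adjunction over $\mathcal C$ has $R\cong\Delta_H$, so a stably Frobenius one exists only if $H$ is stably Frobenius.

**Remark 2 (agreement with Townsend's correspondence).** Suppose $\Sigma_G$ exists, and let $U_H$ be the analogue of $U$ for $H$. In [1, Proposition 8.3], the $G$-action on $RU$ is transported from $LU_H$ along
$$RU\cong\Sigma_H(U_H\times_{H_0}RU)\cong\Sigma_G(LU_H\times_{G_0}U)\cong LU_H.$$
For the adjunction of Proposition 7, equations (6) and (7) show that $\tau$ sends the class of $[u,y]$ to the class of $y$. By the description of (1) in that proof, the displayed composite sends $u\otimes1$ to $[u,1]$. Since $g[u,1]=[gu,1]$, Townsend's action agrees with ours. Proposition 7 therefore also gives [1, Theorem 11.1] exactly as stated there.
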